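\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\FOR}{\mathrm{FOR}}
\newcommand{\ary}[1]{({#1}\mbox{\rm-ary})}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Hierarchies in linear-algebraic logic over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider two parameters of linear-algebraic logic over finite graphs: the number of variables and the arity of matrix operators. For the first, we construct non-isomorphic graphs with $O(k^4)$ vertices that no $k$-variable sentence distinguishes, whatever fields it uses. The invertible-map test for graph isomorphism therefore needs dimension $\Omega(n^{1/4})$. The earlier bound was sub-logarithmic, and Dawar, Gr\"adel and Lichter asked whether it can be improved. For the second, we prove that the arity hierarchies of rank logic and linear-algebraic logic are strict at every level over graphs. The second proof has a parallel in inclusion logic.
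\end{abstract}

\section{Introduction}
This article concerns the power of linear algebra to tell graphs apart. Rank logic ($\FPR$) \cite{dghl09,gp19} adds to fixed-point logic with counting terms
$$\rk_{\tuple x,\tuple y}\,\phi$$
whose value is the rank, over a prime field, of the matrix that $\phi$ defines on tuples of vertices. Linear-algebraic logic ($\LA$) \cite{dgp19} is an infinitary logic that contains $\FPR$. It has a quantifier for every property of tuples of matrices that is invariant under a simultaneous change of basis. We measure a sentence by its number of variables $k$ and by its arity $m$, the length of the tuples that index rows and columns. We will prove that $k$ must grow like a power of the number of vertices before $\LA$ can identify all graphs, and that every increase of $m$ yields new graph properties.

The algorithmic counterpart of the $k$-variable fragment of $\LA$ is the $k$-dimensional \emph{invertible-map test} of Dawar and Holm \cite{dh17}. It refines the Weisfeiler--Leman method. In constant dimension it distinguishes the graphs of Cai, F\"urer and Immerman \cite{cfi92}, on which that method needs dimension $\Omega(n)$. The following is known about the limits of this test and its relatives.
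\begin{itemize}
\item If some prime characteristic $p$ is not available to the test, then it fails on Cai--F\"urer--Immerman (CFI) structures over $\F_p$ \cite{dgp19}.
\item Lichter showed that in characteristic $2$ every fixed dimension fails on CFI structures over some ring $\Z_{2^q}$, and concluded that $\FPR$ does not capture polynomial time \cite{lichter23}. Dawar, Gr\"adel and Lichter extended this to the test that uses all primes \cite{dgl23}. Their structures have size super-exponential in $k$, so the resulting lower bound on the dimension is sub-logarithmic. They ask whether it can be strengthened \cite[Sect.~4]{dgl23}.
\item Linear lower bounds hold for a related hierarchy in which one system of linear equations is solved over $\Z$ and no refinement follows \cite{bg17}. For the iterated version of \cite{oc22}, Gkantzounis recently proved that no fixed dimension suffices, and left the existence of examples of polynomial size open \cite{gk26}.
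\end{itemize}
These results allowed the possibility that the invertible-map test decides graph isomorphism in logarithmic dimension.

The arity of rank operators was studied in \cite{dghl09}, where a strict hierarchy was derived from Hella's theorem on generalized quantifiers \cite{hella96}. The separating queries use relations of growing arity. This is unavoidable for that method, because every graph property is a binary generalized quantifier. Arity hierarchies over graphs were obtained by Grohe for fixed-point logics \cite{grohe96} and by Hannula for inclusion logic \cite{hannula14}.

Our first result answers the question of \cite{dgl23}: the invertible-map test, with all fields available, needs dimension $\Omega(n^{1/4})$ on graphs with $n$ vertices. Our second result is that, over graphs and for every $m\geq 1$,
$$\FOR\ary{(m+1)}\not\leq \LA\ary{m},$$
where $\FOR$ is rank logic without fixed points. Thus no number of variables and no choice of linear-algebraic operators makes up for one unit of arity.

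The proof of the second result has a parallel in \cite{hannula14}. Hannula carries a team from a graph to a twisted copy of it in two steps. He closes the team under local automorphisms, and then twists each assignment at a cut chosen to avoid that assignment. An inclusion atom may compare assignments with different cuts, but it reads only a few vertices, and on these the closure absorbs the difference. We replace the atom by a matrix and the union of teams by a sum modulo $2$. For each row and column we move the twist away from both, and the sum is chosen so that neither the row nor the column notices the move.

Two ingredients of both proofs are borrowed. Sums of an odd number of translations were used as similarity matrices by Lichter \cite{lichter23}. The particular sums that keep our graphs small come from a construction of Beame and Riis \cite{br98}, who used it to bound the Nullstellensatz degree of the bijective pigeonhole principle. We prove the form of it that we need.

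\section{Preliminaries}
Here we fix the logics and recall the game that bounds their expressive power.

\subsection{Notation}
Graphs are finite, simple, undirected and uncoloured. The vertex sets of $\A$ and $\B$ are $A$ and $B$, and $|X|$ is the number of vertices of a graph $X$. For logics $\Lo$ and $\Lo'$, we write $\Lo\leq\Lo'$ if every class of graphs definable in $\Lo$ is definable in $\Lo'$.

The characteristic matrix of $O\sub I\times I$ is denoted by $M_O$. A finite family $(M_i)$ of $I\times I$ matrices and a family $(M'_i)$ of $J\times J$ matrices are \emph{similar} over a field $\F$ if some invertible $J\times I$ matrix $S$ over $\F$ satisfies $SM_i=M'_iS$ for all $i$. By the Noether--Deuring theorem, families over $\F$ that are similar over an extension of $\F$ are similar over $\F$.

\subsection{Linear-algebraic logic}
\begin{definition}
A \emph{linear-algebraic quantifier} is a class $Q$ of $r$-tuples of square matrices over some field that is closed under similarity. The formulae of $\LA$ have finitely many variables. They are built from atoms by negation, arbitrary conjunction, existential quantification and the rule
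$$Q\,\tuple x\tuple y\,(\phi_1,\ldots,\phi_r),$$
where $\tuple x$ and $\tuple y$ are $m$-tuples that together list $2m$ distinct variables. This formula holds in $\A$ if the tuple of $A^m\times A^m$ zero-one matrices defined by $\phi_1,\ldots,\phi_r$ is in $Q$. We call $m$ the \emph{arity} of this occurrence of $Q$.
\end{definition}
We take $\FPR$ in the strong form of \cite{gp19}. Rows and columns of a matrix are indexed by tuples of vertex variables and bounded number variables, and both the entries and the prime are given by number terms. The arity of a rank term is the number of vertex variables in its row index or in its column index, whichever is larger. $\FOR$ is the fragment of $\FPR$ without fixed-point operators.

\begin{definition}[\cite{dh17}]
The \emph{$(k,m)$-game} on $\A$ and $\B$ uses $k$ pairs of pebbles, initially off the board. A round has three steps.
\begin{enumerate}
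\item Spoiler chooses a field $\F$, a number $1\leq j\leq m$ and a sequence of $2j$ distinct pebble pairs, which he lifts.
\item Duplicator chooses partitions of $A^j\times A^j$ and $B^j\times B^j$ and a bijection $f$ between their blocks such that $(M_O)_O$ and $(M_{f(O)})_O$ are similar over $\F$.
\item Spoiler chooses a block $O$ and puts the lifted pebbles on a member of $O$ and a member of $f(O)$.
\end{enumerate}
Duplicator loses if she cannot move or if the pebbles do not define a partial isomorphism. We write $\A\equiv_{k,m}\B$ if she can play forever, and $\equiv_k$ for $\equiv_{k,k}$.
\end{definition}
The invertible-map test corresponds to the game in which $\F$ ranges over the fields $\F_p$ \cite{dh17,dgl23}. Allowing other fields can only help Spoiler. The next theorem is standard. We recall the argument in order to keep track of the arity.

\begin{theorem}[\cite{dh17,dgp19}]\label{game}
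Let $k,m\geq 1$.
\begin{enumerate}
\item If $\A\equiv_{k+1,m}\B$, then $\A$ and $\B$ agree on all $\LA$ sentences with at most $k$ variables and arity at most $m$.
\item Every $\FPR$ sentence of arity at most $m$ is invariant under $\equiv_{k',m}$ for some $k'$.
\end{enumerate}
\end{theorem}
\begin{proof}
For item 1, one shows by induction that Duplicator's winning positions preserve formulae. At a quantifier $Q$, consider her response to the corresponding move. By the induction hypothesis each $\phi_i$ defines a union of blocks $O$ in $\A$ and the union of the blocks $f(O)$ in $\B$. Hence the two tuples of matrices are similar. An existential quantifier says that a matrix of arity $1$ is non-zero, and the spare pebble serves as its column index.

For item 2, fix the number of vertices, unfold the fixed points and replace number variables by their values. The number of vertex variables needed does not depend on the number of vertices. Counting reduces to ranks of diagonal matrices of arity $1$. After padding with dummy variables, a rank term becomes the rank of a block matrix whose blocks are fixed linear combinations of definable $A^m\times A^m$ zero-one matrices. This rank is invariant under similarity, so item 1 applies.\qed
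\end{proof}

\section{Hierarchies in Linear-Algebraic Logic}
Subsection \ref{sub1} states the results. Subsections \ref{sub2} and \ref{sub3} contain the construction that they share, and Subsections \ref{sub4} and \ref{sub5} complete the two proofs.

\subsection{Fragments and Results}\label{sub1}
\begin{definition}
For $\Lo\in\{\FOR,\FPR,\LA\}$, the fragment $\Lo\ary{m}$ consists of the sentences of $\Lo$ whose rank terms or linear-algebraic quantifiers have arity at most $m$. The number of variables is not restricted.
\end{definition}

\begin{theorem}\label{dimension}
For every $k\geq 1$ there are non-isomorphic graphs $\A$ and $\B$ with $O(k^4)$ vertices such that $\A\equiv_k\B$.
\end{theorem}

\begin{theorem}\label{arity}
For every $m\geq 1$ there is a class of graphs that is definable in $\FOR\ary{(m+1)}$, using ranks over $\F_2$ only, but neither in $\LA\ary{m}$ nor in $\FPR\ary{m}$. In particular, $\Lo\ary{m}<\Lo\ary{(m+1)}$ for each $\Lo\in\{\FOR,\FPR,\LA\}$.
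\end{theorem}
Both proofs follow the same plan.
\begin{enumerate}
\item We take CFI graphs over $\Z_{2N}$, where $N$ is a power of $2$, that differ by a twist of size $N$.
\item We show that Duplicator wins if there are suitable families of translations, which we call blurs.
\item We construct a family of odd size in which each member splits the twist into pieces of size one. Modulo $2$, no piece can be seen by inspecting fewer than $N$ places.
\item We turn this family into a blur. For Theorem \ref{dimension} we discard the members that have a piece in the way. For Theorem \ref{arity} we slide the pieces out of the way, which loses nothing in the arity.
\end{enumerate}

\subsection{Moving the Twist}\label{sub2}
Let $N=2^\ell$ with $\ell\geq 1$, and let $R=\Z_{2N}$. A \emph{base graph} is a connected graph $X$ with at least one edge. We call its vertices \emph{nodes} and orient its edges arbitrarily. For a set $U$ of nodes, $E(U)$ is the set of edges with at least one end in $U$, and $E(x):=E(\{x\})$.

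A \emph{vector} is a map $g$ from the edges of $X$ to $R$. We let $\partial g(x)$ be the sum of $g$ over the edges entering $x$ minus its sum over the edges leaving $x$. A \emph{flow} is a vector with $\partial g=0$. The values of $\partial g$ always sum to $0$. Conversely, a function on the nodes that sums to $0$ and is supported on a connected subgraph equals $\partial g$ for some $g$ supported on the edges of that subgraph. We write $1_x$ for the indicator function of a node $x$.

Fix a function $b$ from the nodes to $R$ whose values sum to $N$. The vertices of the graph $\A$ are the \emph{states} $(x,s)$, where $x$ is a node and $s\in R^{E(x)}$ satisfies $\partial s(x)=0$. The states of $\B$ are the pairs with $\partial s(x)=b(x)$. In both graphs, $(x,s)$ and $(y,s')$ are adjacent if $xy$ is an edge of $X$ and $s(xy)=s'(xy)$. The proof of the next lemma counts homomorphisms as in \cite{roberson22}.

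\begin{lemma}\label{noniso}
$\A$ and $\B$ are not isomorphic.
\end{lemma}
\begin{proof}
A homomorphism from $X$ to $\A$ or $\B$ consists of a homomorphism $\psi:X\to X$ and a solution of a system of linear equations over $R$ determined by $\psi$. The system for $\A$ is homogeneous, and the system for $\B$ has the same left-hand side. So the latter has at most as many solutions. If $\psi$ is the identity, it has none, since a solution would be a vector with $\partial g=b$ and $N\neq 0$ in $R$. Hence $X$ has fewer homomorphisms to $\B$ than to $\A$.\qed
\end{proof}

To adjust the arity we also need graphs $\A^w$, for $w\geq 1$, in which one vertex names $w$ states. Starting from $\A$, add a copy of $X$ and join each node $x$ to all states $(x,s)$. For each $w$-tuple $\tuple a$ of states, add a vertex $\tuple a$ and, for $1\leq i\leq w$, a vertex $(\tuple a,i)$ joined to $\tuple a$ and to $a_i$. Nodes, states, tuples and the vertices $(\tuple a,i)$ have \emph{sort} $1$, $2$, $3$ and $3+i$, respectively. Finally, attach $j$ numbered pendant vertices to every vertex of sort $j$. The graph $\B^w$ is obtained from $\B$ in the same way. We call $(\A^w,\B^w)$ a \emph{pair of width $w$} over $X$, and we also count $(\A,\B)$ as a pair of width $1$.

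Every vertex has a \emph{support} of at most $w$ nodes. The support of $x$ and of $(x,s)$ is $\{x\}$. The support of a tuple is the union of the supports of its entries, $(\tuple a,i)$ has the support of $\tuple a$, and a pendant vertex has that of its neighbour.

Suppose that $\partial g=b$ on $U$. The \emph{translation} $v\mapsto v+g$ sends $(x,s)$ to $(x,s+g|_{E(x)})$, fixes nodes, acts on tuples entrywise, and carries the remaining vertices along. It is a support-preserving isomorphism between the subgraphs of the two graphs induced by the vertices with support in $U$, and it depends only on $g|_{E(U)}$. In the same way, flows act as automorphisms of both graphs.

\begin{definition}
A base graph $X$ is \emph{$K$-robust} if, for every set $U$ of at most $K$ nodes, $X-U$ has a component with more than $|X|/2$ nodes. The set of all nodes outside this component is denoted by $\cl(U)$. A vector $g$ is \emph{$U$-admissible} if $\partial g=b$ on $\cl(U)$.
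\end{definition}
We have $U\sub\cl(U)$ and $\cl(\emptyset)=\emptyset$. If $U\sub U'$, then $\cl(U)\sub\cl(U')$, so $U'$-admissible vectors are $U$-admissible. Adding a flow preserves admissibility.

\begin{lemma}\label{extend}
Let $X$ be $K$-robust, let $U\sub U'$ with $|U'|\leq K$, and let $g$ be $U$-admissible.
\begin{enumerate}
\item Some $U'$-admissible vector agrees with $g$ on $E(U)$.
\item Every $U$-admissible vector $h$ agrees on $E(U)$ with $g+\gamma$ for some flow $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a node $x\notin\cl(U')$. The function $b-N1_x-\partial g$ sums to $0$. It is supported on the connected graph $X-\cl(U)$, which has no edge in $E(U)$. Hence some $g'$ agrees with $g$ on $E(U)$ and satisfies $\partial g'=b-N1_x$. This proves item 1. If $h'$ is obtained from $h$ in the same way, then $\gamma:=h'-g'$ is a flow, which proves item 2.\qed
\end{proof}

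For finite families $\G$ and $\Hh$ of vectors, with repetitions allowed, write $\G=_U\Hh$ if every element of $R^{E(U)}$ occurs as a restriction equally often modulo $2$ in $\G$ and in $\Hh$. The name in the next definition follows Lichter's blurers \cite{lichter23}.

\begin{definition}\label{blur}
Let $X$ be $K$-robust and $|U_0|+2r\leq K$. An \emph{$r$-blur at $U_0$} is a family $\G$ of vectors such that:
\begin{enumerate}
\item $\G$ has odd size, and all its members have the same restriction $s_0$ to $E(U_0)$;
\item for all sets $U,U'$ of at most $r$ nodes there is a family $\Hh$ of $(U_0\cup U\cup U')$-admissible vectors, each restricting to $s_0$ on $E(U_0)$, with
$$\G=_U\Hh\quad\textrm{and}\quad \G=_{U'}\Hh.$$
\end{enumerate}
\end{definition}
Each such $\Hh$ has odd size as well. The members of $\G$ need not be admissible.

\begin{lemma}\label{transfer}
Let $m\leq k$. Suppose that $X$ is $4kw$-robust and has an $mw$-blur at every set of at most $kw$ nodes. Then Duplicator wins the $(k,m)$-game on each pair of width $w$ over $X$.
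\end{lemma}
\begin{proof}
Call a position \emph{good} if it is given by translation by a vector that is admissible for the union of the supports of the pebbled vertices. The initial position is good, good positions are partial isomorphisms, and lifting pebbles keeps a position good. We show that Duplicator can always reach a good position again.

Suppose that Spoiler has chosen $\F$ and $j\leq m$ and has lifted the pebbles. Let $U_0$ be the union of the supports of the vertices that remain pebbled, and let $g_0$ be a $U_0$-admissible vector that gives the position. Say that $g$ \emph{fits} a set $U$ if it is $(U_0\cup U)$-admissible and agrees with $g_0$ on $E(U_0)$. By Lemma \ref{extend}, such vectors exist whenever $|U|\leq 3mw$. Let $\Gamma$ be the group of flows that vanish on $E(U_0)$. Let $I_U$ and $J_U$ be the sets of $j$-tuples with support exactly $U$ in the first and in the second graph. They are empty unless $|U|\leq mw$.

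\medskip\noindent\emph{The partitions.}
Duplicator partitions the pairs of $j$-tuples of each graph into $\Gamma$-orbits. An orbit $O$ of the first graph lies in some $I_U\times I_{U'}$. She sets $f(O):=O+g$, where $g$ fits $U\cup U'$. By Lemma \ref{extend}, two such vectors differ on $E(U_0\cup U\cup U')$ by a member of $\Gamma$, so $f(O)$ does not depend on $g$. Translation by $g$ commutes with $\Gamma$ and maps $I_U\times I_{U'}$ bijectively to $J_U\times J_{U'}$, so $f$ is a bijection. Whichever members of $O$ and $f(O)$ Spoiler picks, the new position is given by $g+\gamma$ for some $\gamma\in\Gamma$, and is therefore good.

It remains to find a similarity $S$. If $g$ fits $U$, let $T_g:\F^{I_U}\to\F^{J_U}$ be the linear bijection induced by translation. For $O\sub I_U\times I_{U'}$, the matrix $M_O$ maps $\F^{I_{U'}}$ into $\F^{I_U}$ and vanishes on the other summands. By the definition of $f$,
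\begin{equation}\label{commute}
T_gM_O=M_{f(O)}T_g\ \textrm{ on }\F^{I_{U'}},\quad\textrm{whenever $g$ fits $U\cup U'$.}
\end{equation}
We define $S$ as a direct sum of bijections $\F^{I_U}\to\F^{J_U}$.

\medskip\noindent\emph{Characteristic $2$.}
Let $\G$ be an $mw$-blur at $U_0$. Its restriction $s_0$ is that of a $U_0$-admissible vector. By Lemma \ref{extend}, after adding one flow to all vectors involved, we may assume that $s_0=g_0|_{E(U_0)}$. On $\F^{I_U}$ let
$$S:=\sum_{h\in\Hh}T_h,$$
where $\Hh$ is any family of vectors that fit $U$ with $\G=_U\Hh$. Such families exist by Definition \ref{blur}. The sum does not depend on the choice, since $T_h$ depends only on $h|_{E(U)}$ and $\F$ has characteristic $2$.

For $O\sub I_U\times I_{U'}$, Definition \ref{blur} provides one family $\Hh$ that serves for both $U$ and $U'$ and whose members fit $U\cup U'$. Summing \eqref{commute} over $\Hh$ gives $SM_O=M_{f(O)}S$. To see that $S$ is invertible on $\F^{I_U}$, fix $h_0\in\Hh$. The maps $T_{h_0}^{-1}T_h$ are the translations by $h-h_0$, so they commute and their orders divide $2N$. As $2N$ is a power of the characteristic,
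$$(T_{h_0}^{-1}S)^{2N}=\sum_{h\in\Hh}(T_{h_0}^{-1}T_h)^{2N}=|\Hh|\cdot\mathrm{id}=\mathrm{id}.$$

\medskip\noindent\emph{Other characteristics.}
As in \cite{dgp19,dgl23}, we use that $\Gamma$ is an abelian $2$-group. We may assume that $\F$ is algebraically closed. Then $\F^{I_U}$ is the direct sum of the eigenspaces $\F^{I_U}_\chi$, where $\chi$ ranges over the characters of $\Gamma$, and likewise for $\F^{J_U}$. The maps $T_g$ and $M_O$ commute with $\Gamma$, so they respect these decompositions.

For each $\chi$ that occurs, choose a set $U_\chi$ with $\F^{I_{U_\chi}}_\chi\neq 0$ and a vector $g_\chi$ that fits $U_\chi$. On $\F^{I_U}_\chi$ let $S:=T_g$, where $g$ fits $U_\chi\cup U$ and agrees with $g_\chi$ on $E(U_\chi)$. By Lemma \ref{extend}, such a $g$ exists, and two choices differ on $E(U)$ by some $\gamma\in\Gamma$ that vanishes on $E(U_\chi)$. This $\gamma$ acts trivially on $I_{U_\chi}$, so $\chi(\gamma)=1$. Hence both choices give the same map on $\F^{I_U}_\chi$, and $S$ is a well-defined bijection.

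For $O\sub I_U\times I_{U'}$ and a given $\chi$, choose a single $g$ that fits $U_\chi\cup U\cup U'$ and agrees with $g_\chi$ on $E(U_\chi)$. Then \eqref{commute} gives $SM_O=M_{f(O)}S$ on $\F^{I_{U'}}_\chi$.\qed
\end{proof}

\subsection{The Base Graphs}\label{sub3}
We define graphs $H_\ell$, signs $\e(v)\in\{1,-1\}$ of their vertices, and sets $\Mm_\ell$ of matchings of $H_\ell$. The recursion is that of Beame and Riis \cite{br98}.

The graph $H_0$ has one vertex, of sign $1$, and $\Mm_0=\{\emptyset\}$. The vertices of $H_{\ell+1}$ are the pairs $(v,i)$ with $v$ in $H_\ell$ and $i\in\{0,1,2,3\}$. For $i\in\{1,2,3\}$ it has the \emph{copy} $(u,i)(v,i)$ of each edge $uv$ of $H_\ell$, and the \emph{spoke} $(v,0)(v,i)$ at each vertex $v$. The sign of $(v,0)$ is $-\e(v)$, and the other three vertices $(v,i)$ have sign $\e(v)$.

A \emph{colouring} of a matching $\mu$ of $H_\ell$ is a map $\kappa$ from all vertices of $H_\ell$ to $\{1,2,3\}$ with $\kappa(u)=\kappa(v)$ for $uv\in\mu$. It determines a matching $\mu^\kappa$ of $H_{\ell+1}$, which consists of
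\begin{itemize}
\item the spoke $(v,0)(v,\kappa(v))$, for every vertex $v$, and
\item the two copies $(u,i)(v,i)$ with $i\neq\kappa(u)$, for every $uv\in\mu$.
\end{itemize}
We let $\Mm_{\ell+1}$ be the set of all $\mu^\kappa$ with $\mu\in\Mm_\ell$.

By induction, $H_\ell$ has $N^2$ vertices and fewer than $3N^2$ edges, where $N=2^\ell$. Adjacent vertices have opposite signs, and the signs sum to $N$. The size of $\Mm_\ell$ is odd, because $\mu^\kappa$ determines $\mu$ and $\kappa$, and the number of colourings of $\mu$ is a power of $3$.

The \emph{pattern} of a matching on a set $W$ of vertices records, for each $v\in W$, the edge that covers $v$ or the fact that $v$ is uncovered.

\begin{lemma}[cf.\ \cite{br98}]\label{design}
Let $W$ be a set of fewer than $N=2^\ell$ vertices of $H_\ell$. Each pattern on $W$ in which some vertex is uncovered belongs to an even number of members of $\Mm_\ell$.
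\end{lemma}
\begin{proof}
Say that a function from matchings to $\F_2$ has \emph{degree at most $d$} if it is a sum of indicator functions $\mu\mapsto[\nu\sub\mu]$ of matchings $\nu$ with $|\nu|\leq d$. For a matching $\nu$ of $H_{\ell+1}$ and a matching $\mu$ of $H_\ell$, let $p_\nu(\mu)$ be the number modulo $2$ of colourings $\kappa$ of $\mu$ with $\nu\sub\mu^\kappa$.

\begin{claim}
The function $p_\nu$ has degree at most $|\nu|/2$.
\end{claim}
Let $\bar\nu$ be the set of edges of $H_\ell$ that have a copy in $\nu$. Then $p_\nu(\mu)=0$ unless $\bar\nu\sub\mu$, so we may assume that $\bar\nu$ is a matching. If $\bar\nu\sub\mu$, then each copy in $\nu$ forbids one colour and each spoke in $\nu$ prescribes one. The number of colourings is the product, over the edges and the uncovered vertices of $\mu$, of the number of colours that remain.

The factor of an edge $e\in\bar\nu$ does not depend on $\mu$. It equals $2$ unless $\nu$ has at least two members among the copies of $e$ and the spokes at the ends of $e$. If one of these factors is even, then $p_\nu=0$. Otherwise $2|\bar\nu|+|Y|\leq|\nu|$, where $Y$ is the set of vertices that are not covered by $\bar\nu$ and have a spoke in $\nu$. Let $D$ be the set of edges that join two vertices of $Y$ with different prescribed colours. An edge of $\mu$ in $D$ contributes the factor $0$, and all other factors are odd. Hence
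$$p_\nu(\mu)=[\bar\nu\sub\mu]\prod_{e\in D}(1+[e\in\mu])=\sum_{D'\sub D}[\bar\nu\cup D'\sub\mu].$$
Only matchings $D'$ contribute, and these have at most $|Y|/2$ edges. This proves the claim.

\medskip
Next we show by induction on $\ell$ that, for every vertex $v$ of $H_\ell$ and every $p$ of degree at most $N-2$,
\begin{equation}\label{even}
\sum_{\mu\in\Mm_\ell}[\mu\textrm{ leaves $v$ uncovered}]\cdot p(\mu)=0.
\end{equation}
For $\ell=0$ the only such $p$ is $0$. For the step to $\ell+1$, take a vertex $(v,j)$ and a matching $\nu$ of $H_{\ell+1}$ with $|\nu|\leq 2N-2$. The vertex $(v,0)$ is always covered, so let $j\neq 0$. Then $\mu^\kappa$ leaves $(v,j)$ uncovered exactly when $\mu$ leaves $v$ uncovered and $\kappa(v)\neq j$. For each $\mu$ that leaves $v$ uncovered, we count the colourings with $\nu\sub\mu^\kappa$ and $\kappa(v)\neq j$.
\begin{itemize}
\item If $\nu$ has no spoke at $v$, then $\kappa(v)$ can be chosen freely from two colours, and the count is even.
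\item If $\nu$ contains the spoke $(v,0)(v,j)$, then the count is $0$.
\item If $\nu$ contains another spoke at $v$, let $\nu'$ be $\nu$ without it. Dropping the condition on $\kappa(v)$ multiplies the count by $3$, so the count is $p_{\nu'}(\mu)$ modulo $2$. Since $|\nu'|\leq 2N-3$, this function has degree at most $N-2$. The sum over $\mu$ vanishes by the induction hypothesis.
\end{itemize}
This proves \eqref{even}.

Finally, consider a pattern on $W$ in which $v$ is uncovered. For each other $u\in W$, the condition at $u$ has the indicator $[e\in\mu]$ for some edge $e$, or the indicator $1+\sum_{e\ni u}[e\in\mu]$. The product of these at most $N-2$ functions has degree at most $N-2$, so \eqref{even} applies.\qed
\end{proof}

We now place $H_\ell$ inside a robust base graph of maximum degree $3$. We use the following standard consequence of the existence of cubic expanders (see \cite{hlw06}). There is a positive integer $c$ such that, for every $n\geq 1$, some cubic graph $Z$ with $n\leq|Z|\leq cn$ has this property: deleting any $j<|Z|/c$ vertices leaves a component that contains all but at most $cj$ vertices of $Z$.

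Let $\ell,d,K\geq 1$ and $t\geq 0$. For each vertex $v$ of $H_\ell$, take a path
$$P_v=v_0\,v_1\cdots v_{t+2\deg(v)}.$$
The nodes $v_{t+1},v_{t+3},\ldots,v_{t+2\deg(v)-1}$ are its \emph{ports}, one for each edge at $v$. The \emph{core} $C$ is the disjoint union of these paths together with, for each edge of $H_\ell$, an edge between its two ports. Choose $Z$ as above for $n=\max\{d|C|,20cK+1\}$, and subdivide each edge of $Z$ by a new node. The base graph $X(\ell,d,t,K)$ consists of this subdivision and $d$ disjoint copies of $C$, where every node of a copy that is not a port is joined to its own subdividing node. Its maximum degree is $3$.

\begin{lemma}\label{robust}
The graph $X=X(\ell,d,t,K)$ is $K$-robust and has $O(d|C|+K)$ nodes. If $|U|\leq K$, then $|\cl(U)|\leq 10c|U|$.
\end{lemma}
\begin{proof}
Group each subdividing node with one end of its edge, each node of a core that is not a port with its subdividing node, and each port with its predecessor on $P_v$. This partitions $X$ into connected clusters of at most $10$ nodes, one for each vertex of $Z$. Clusters of adjacent vertices are joined by an edge. The set $U$ meets at most $|U|$ clusters, so $X-U$ has a component that misses at most $10c|U|<|X|/2$ nodes.\qed
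\end{proof}

Fix one copy of the core in $X$. For a set $U$ of nodes, let $W(U)$ be the set of vertices $v$ of $H_\ell$ whose path $P_v$ in this copy meets $U$. Then $|W(U)|\leq|U|$. Since the signs sum to $N$, there is a vector $g_\emptyset$ with $\partial g_\emptyset=b-\sum_v\e(v)1_{v_0}$. For a matching $\mu$ of $H_\ell$, we obtain $g_\mu$ from $g_\emptyset$ as follows. For each $uv\in\mu$ with $\e(u)=-1$ and $\e(v)=1$, send one unit from $u_0$ along $P_u$, across the edge between the two ports of $uv$, and along $P_v$ to $v_0$. Then
\begin{equation}\label{defect}
\partial g_\mu=b-\sum_{v\textrm{ uncovered by }\mu}\e(v)1_{v_0},
\end{equation}
and, for every set $U$ of nodes,
\begin{equation}\label{local}
g_\mu|_{E(U)}\textrm{ depends only on the pattern of $\mu$ on $W(U)$.}
\end{equation}

\subsection{A Polynomial Lower Bound for the Dimension}\label{sub4}
\begin{proof}[Theorem \ref{dimension}]
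Let $N=2^\ell$ be the least power of $2$ above $30ck$, and let $X=X(\ell,1,0,4k)$. The core has at most $13N^2$ nodes, so $|X|=O(N^2)$. Each node has degree at most $3$ and therefore at most $(2N)^2$ states. Thus $\A$ and $\B$ have $O(N^4)=O(k^4)$ vertices. They are not isomorphic by Lemma \ref{noniso}. By Lemma \ref{transfer}, with $w=1$ and $m=k$, it suffices to find a $k$-blur at each set $U_0$ of at most $k$ nodes.

Partition $\Mm_\ell$ according to the pattern on $W(U_0)$. Since $|\Mm_\ell|$ is odd, some class $\Mm$ has odd size. Let $\G:=(g_\mu)_{\mu\in\Mm}$. By \eqref{local}, its members agree on $E(U_0)$.

Let $|U|,|U'|\leq k$, and put $U^*:=U_0\cup U\cup U'$ and $W:=W(\cl(U^*))$. By Lemma \ref{robust}, $|W|\leq 30ck<N$. Let $\Hh$ consist of the $g_\mu$ for which $\mu\in\Mm$ covers all of $W$. These vectors are $U^*$-admissible by \eqref{defect}.

Group the discarded matchings by their pattern on $W$. As $W(U_0)\sub W$, each group contains all members of $\Mm_\ell$ with that pattern, so it has even size by Lemma \ref{design}. By \eqref{local}, the vectors of one group agree on $E(U^*)$. Hence $\G=_U\Hh$ and $\G=_{U'}\Hh$.\qed
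\end{proof}

\subsection{Strictness of the Arity Hierarchies}\label{sub5}
Fix $m\geq 1$. Choose a power of two $N=2^\ell>m(m+1)$, and let
$$w:=\lfloor (N-1)/m\rfloor,\qquad q:=(m+1)w.$$
Then $w\geq m+1$ and $N-m\leq mw<N$, so that
\begin{equation}\label{window}
mw<N\quad\textrm{and}\quad q\geq N+1.
\end{equation}
Thus $m$ vertices of $\A^w$ name fewer than $N$ states, while $m+1$ vertices can name more than $N$.

The argument of Subsection \ref{sub4} inspects the parameters, the row, the column and their closure together. Now we can afford to inspect only the row or only the column. We therefore use the initial segments of the paths $P_v$ as the long chain of rows is used in \cite{hannula14}: they always contain a free place for the twist.

\begin{lemma}\label{lower}
For every $k\geq m$ there is a base graph over which $\A^w\equiv_{k,m}\B^w$.
\end{lemma}
\begin{proof}
Let $K=4kw$, $t=10cK$ and $X=X(\ell,kw+1,t,K)$. By Lemma \ref{transfer}, it suffices to find an $mw$-blur at each set $U_0$ of at most $kw$ nodes. Some copy of the core is disjoint from $U_0$. We define the vectors $g_\mu$ in this copy and let $\G:=(g_\mu)_{\mu\in\Mm_\ell}$. This family has odd size, and its members agree with $g_\emptyset$ on $E(U_0)$.

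Let $|U|,|U'|\leq mw$ and $U^*:=U_0\cup U\cup U'$. By Lemma \ref{robust}, $|\cl(U^*)|\leq t$. So for each vertex $v$ of $H_\ell$ we can choose a node $v'\in\{v_0,\ldots,v_t\}$ outside $\cl(U^*)$. Let $r_v$ be the vector supported on the segment of $P_v$ between $v_0$ and $v'$ with $\partial r_v=\e(v)(1_{v_0}-1_{v'})$. Define
$$h_\mu:=g_\mu+\sum_{v\textrm{ uncovered by }\mu}r_v,\qquad \Hh:=(h_\mu)_{\mu\in\Mm_\ell}.$$
By \eqref{defect}, $\partial h_\mu$ differs from $b$ only at nodes of the form $v'$. Hence $h_\mu$ is $U^*$-admissible. It also agrees with $g_\emptyset$ on $E(U_0)$.

The vector $r_v$ vanishes on $E(U)$ unless $v\in W(U)$. Together with \eqref{local}, this shows that the restrictions of $g_\mu$ and $h_\mu$ to $E(U)$ depend only on the pattern of $\mu$ on $W(U)$, and that they are equal if $\mu$ covers $W(U)$. Every other pattern occurs an even number of times by Lemma \ref{design}, since $|W(U)|\leq mw<N$. Therefore $\G=_U\Hh$. The same argument gives $\G=_{U'}\Hh$.\qed
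\end{proof}

For the upper bound we use the classical fact that $\binom{a}{N}$ modulo $2$ is a binary digit of $a$. A related result, on solving equations modulo $p^2$ by linear algebra over $\F_p$, is proved in \cite{bhz26}.

\begin{lemma}\label{upper}
There is a sentence of $\FOR\ary{(m+1)}$, using ranks over $\F_2$ only, that is true in $\A^w$ and false in $\B^w$ over every base graph.
\end{lemma}
\begin{proof}
We say that the state $(x,s)$ lies \emph{over} $x$. A tuple of states is \emph{consistent} if entries over the same node are equal and entries over adjacent nodes are adjacent. Consider the system over $\F_2$ that has, for each $q$-tuple $\tuple a$ of states, an unknown $y(\tuple a)$ and the following equations:
\begin{enumerate}
\item $y(\tuple a)=0$, if $\tuple a$ is not consistent;
\item $y(\tuple a)=y(a_{\pi(1)},\ldots,a_{\pi(q)})$, for each permutation $\pi$;
\item $\sum_{\tuple a'}y(\tuple a')=1$, where each $a'_i$ ranges over the states over the node of $a_i$;
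\item $\sum_{a'}y(a_1,\ldots,a_{q-1},a')=y(a_1,\ldots,a_{q-1},a_1)$, where $a'$ ranges over the states over the node of $a_q$.
\end{enumerate}

The pendant vertices are exactly those of degree $1$, so the sorts are first-order definable. The $q$-tuples of states correspond definably to the $(m+1)$-tuples of vertices of sort $3$. The unknowns are indexed by these tuples, and the equations by these tuples together with one of $q!+3$ tags, which we code by number variables. Unused indices give zero rows and columns, and the right-hand side can be appended, repeatedly, under a second column tag.All entries are first-order definable. The system is solvable exactly when appending the right-hand side does not change the rank. This is expressed by a sentence of $\FOR\ary{(m+1)}$ that does not depend on the base graph.

In $\A^w$ we obtain a solution by setting $y(\tuple a)=1$ exactly when every entry of $\tuple a$ has the form $(x,0)$.

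Suppose that $y$ is a solution in $\B^w$. Let $\Omega$ be the set of all choices $\omega=(\omega_x)_x$ of one state $(x,\omega_x)$ of $\B$ over each node. Let $p:\Omega\to\F_2$ depend only on the nodes in a set $U$ with $|U|\leq q$. Choose a $q$-tuple of nodes that begins with an enumeration of $U$, and put
$$\lambda_U(p):=\sum_{\tuple a}y(\tuple a)\,p(a_1,\ldots,a_{|U|}),$$
where $\tuple a$ ranges over the tuples of states over the chosen nodes. By equations 2 and 4, the value depends neither on the enumeration nor on the remaining nodes. In particular, $\lambda_U(p)=\lambda_{U'}(p)$ if $U\sub U'$ and $|U'|\leq q$.

The maps $\lambda_U$ have a common linear extension $\lambda$. To see this, fix a default state over each node. The products $\prod_{x\in U}[\omega_x=s_x]$ in which no $s_x$ is the default form a basis of all functions on $\Omega$. Those with $U\sub U'$ span the functions that depend only on $U'$. So it suffices to let $\lambda$ agree with $\lambda_U$ on each such product with $|U|\leq q$.

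By equation 3, $\lambda(1)=1$. By equation 1, $\lambda(p)=0$ whenever $p$ depends on at most $q$ nodes and vanishes on all consistent choices of states over them. We show that the constant $1$ is a sum of such functions $p$.

We work in $\F_2[z]/(z^{N+1})$. Here $(1+z)^{2N}=1$, so $1+z$ can be raised to exponents in $R$. For an edge $e$ directed from $x$ to $x'$, let $\delta_e:=\omega_{x'}(e)-\omega_x(e)$. For every $\omega\in\Omega$ we have $\sum_e\delta_e=\sum_x\partial\omega_x(x)=N$. Ordering the edges arbitrarily, we obtain
\begin{equation}\label{telescope}
z^N=\prod_e(1+z)^{\delta_e}-1=\sum_e\bigl((1+z)^{\delta_e}-1\bigr)\prod_{e'<e}(1+z)^{\delta_{e'}}.
\end{equation}
The last product can be regrouped as $\prod_x(1+z)^{c_x}$, where $c_x$ depends only on $\omega_x$. Hence its coefficient of $z^i$ is a sum of functions of at most $i$ nodes each. The factor $(1+z)^{\delta_e}-1$ has no constant term, depends on the two ends of $e$, and vanishes if the states over them are adjacent.

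Comparing the coefficients of $z^N$ in \eqref{telescope} thus writes $1$ as a sum of functions, each of which depends on at most $(N-1)+2$ nodes and vanishes on consistent choices. By \eqref{window}, $N+1\leq q$. So $\lambda(1)=0$, a contradiction.\qed
\end{proof}

\begin{proof}[Theorem \ref{arity}]
Let $\phi$ be the sentence of Lemma \ref{upper}. By Lemma \ref{lower}, the class of its models is not invariant under $\equiv_{k,m}$ for any $k$. By Theorem \ref{game}, it is definable neither in $\LA\ary{m}$ nor in $\FPR\ary{m}$. On the other hand, $\phi$ belongs to $\FPR\ary{(m+1)}$. It compares the ranks of two block matrices with first-order definable blocks, which is a single linear-algebraic quantifier of arity $m+1$. So the class is also definable in $\LA\ary{(m+1)}$.\qed
\end{proof}

\section{Conclusion}
The invertible-map test needs dimension polynomial in the number of vertices, and the arity of matrix operators cannot be traded for variables, even over graphs. The table places these results, shown in bold, next to the earlier ones.
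\begin{center}
\begin{tabular}{|p{3.7cm}|p{3.4cm}|p{4.2cm}|}
\hline
 & Arity hierarchy \newline over graphs & Variables needed to identify \newline all $n$-vertex graphs \\ \hline
Fixed-point logics & strict \cite{grohe96} & \\ \hline
Inclusion logic & strict \cite{hannula14} & \\ \hline
Counting logic & & $\Theta(n)$ \cite{cfi92} \\ \hline
Rank logic & \textbf{strict} & \\ \hline
Linear-algebraic logic & \textbf{strict} & $\boldsymbol{\Omega(n^{1/4})}$ \\ \hline
\end{tabular}
\end{center}

We have not determined the true exponent. It cannot be raised above $1/3$ with the graphs of Subsection \ref{sub2} if the base graph is cubic and states are coloured by their nodes. Such graphs have $4N^2|X|$ vertices. The system of Lemma \ref{upper} separates them with $O(N)$ variables, and a first-order sentence asking for a consistent choice of all states does so with $|X|$ variables. The exponent $1/3$ would follow from $\Omega(N)$-blurs on base graphs of degree $3$ with $O(N)$ nodes. We do not know whether dimension $o(n)$ suffices for all graphs.

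Our graphs encode linear equations over $\Z_{2N}$, so the construction gives no lower bound for tests that solve equations over $\Z$. The question of \cite{gk26}, whether the cohomological test has counterexamples of size polynomial in its dimension, remains open.

\end{document}
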